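# A short proof of quasi-adelic equidistribution on the projective line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mavraki and Ye proved that, over any product formula field, sets of small height for a quasi-adelic measure equidistribute on the Berkovich projective line at every place. We give a short proof that quotes no equidistribution theorem and no theorem on energies. If $[x,y]$ is the chordal distance, then $K=1-[x,y]^2$ is positive semidefinite at every place, and $-\log[x,y]=\sum_{m\ge1}K^m/(2m)$. Up to a small error, the height therefore bounds a sum of squares of Weyl sums, and the Stone–Weierstrass theorem finishes the proof.

## 1. Introduction

We prove the following theorem. Its terms are defined in §2.

**Theorem** (Mavraki–Ye [MY, Theorem 1.1]). *Let $k$ be a product formula field and $\mu=(\mu_v)_v$ a quasi-adelic measure. Let $S_n\subset\mathbb P^1(k^{\rm sep})$ be finite $\mathrm{Gal}(k^{\rm sep}/k)$-invariant sets with $|S_n|\to\infty$ and $\hat h_\mu(S_n)\to0$. Then, at every place $v$, the uniform probability measures $[S_n]_v$ on $S_n$ converge weakly to $\mu_v$.*

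**Earlier proofs.** The adelic case, in which almost all $\mu_v$ are trivial, is due to Baker–Rumely [BR06, BR10], Chambert-Loir [CL] and Favre–Rivera-Letelier [FRL]. The proofs known to me follow one of three routes.

1. *Energy minimization.* This is the route of [MY] and of Okuyama [O], who extends the theorem to divisors and handles the sum over places by Fatou's lemma. These are the shortest earlier proofs I know in full generality. They show that each local energy tends to $0$ and pass to a weak limit of the measures. They then quote a semicontinuity lemma for discrete energies and the energy minimization principle, which says that $\mu_v$ is the unique measure of least energy. That principle contains the main difficulty. It has separate proofs at the two kinds of places, and the non-archimedean one goes through analogues of the theorems of Maria and Frostman [BR10, §8.10].

2. *Regularization.* Favre and Rivera-Letelier smooth the point masses, estimate the change in energy, and identify the energy with a Dirichlet integral. This is done once on the sphere and again on the Berkovich tree. Doyle, Fili and Tobin [DFT] build on this theory to generalize the theorem over $\overline{\mathbb Q}$.

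3. *Arithmetic volumes.* Gauthier [G] recovers the number field case using Yuan's arithmetic bigness theorem [Y]. Chen and Moriwaki [CM] prove equidistribution in all dimensions using Arakelov geometry over adelic curves.

**What is new.** The contribution is the proof in §3. It replaces the local theory by one inequality (Lemma 3), obtained by expanding a square. It uses no capacities, maximum principle, smoothing of measures, Dirichlet forms or extraction of limit measures. After Lemma 1, the two kinds of places are treated identically.

Beyond the set-up in §2, the proof uses only monotone convergence, Dini's theorem, the Stone–Weierstrass theorem and basic facts about Hilbert spaces. In particular, it also proves the adelic case from scratch. The energy minimization principle follows as a by-product (§4).

**Credit.** The ingredients are classical in other settings.

- Proving equidistribution through moments is Weyl's method, which Bilu [Bi] applied to small points. Petsche [P] gives a different convergence criterion on Berkovich space.
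- Positivity of power series in an inner product goes back to Schur and Schoenberg [Sch]. Steinwart [St] combines such series with the Stone–Weierstrass theorem.
- The Hilbert space attached to a kernel is that of Moore and Aronszajn [A].
- Positivity of ultrametric kernels is well known; compare [TV] and [FRL, §4].
- Modifying a positive expansion and paying for the diagonal terms is in the spirit of Elkies's bound; see [BP].
- Using a trivial bound at all but finitely many places is taken from [MY].

## 2. Definitions

A *product formula field* $k$ has a family of pairwise inequivalent nontrivial absolute values $|\cdot|_v$ and weights $N_v>0$. For each $a\in k^*$, one requires that $|a|_v=1$ for all but finitely many $v$ and that $\sum_vN_v\log|a|_v=0$. Only finitely many $v$ are archimedean, since $|2|_v>1$ at those places. There we use the usual absolute value of $\mathbb C$, absorbing any exponent into $N_v$.

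Let $\mathbb C_v$ be the completed algebraic closure of $k_v$, and fix a $k$-embedding $k^{\rm sep}\subset\mathbb C_v$. The Berkovich projective line $X_v$ over $\mathbb C_v$ is a compact Hausdorff space in which $\mathbb P^1(\mathbb C_v)$ is dense. "Measure" means Radon probability measure. We drop the index $v$ when working at one place.

**The chordal kernel.** For $x,y\in\mathbb P^1(\mathbb C_v)$ with lifts $\tilde x,\tilde y\in\mathbb C_v^2$, put
$$[x,y]=\frac{|\tilde x\wedge\tilde y|}{\|\tilde x\|\,\|\tilde y\|}.$$
The norm is Euclidean if $v$ is archimedean, and is the maximum norm otherwise.

- If $v$ is archimedean, then $X$ is the unit sphere of $\mathbb R^3$ and $[x,y]=\frac12|x-y|$.
- If $v$ is non-archimedean, then $X\setminus\{\infty\}$ consists of the multiplicative seminorms $|\cdot|_x$ on $\mathbb C_v[T]$ extending $|\cdot|_v$. The chordal distance extends to a symmetric, separately continuous kernel $X\times X\to[0,1]$. It satisfies $[x,z]\le\max([x,y],[y,z])$, and $[\zeta,\cdot]\equiv1$ for the Gauss point $\zeta$ [BR10, §4.3].

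**Potentials.** For a measure $\mu$ on $X$, put
$$L(x,y)=-\log[x,y]\ge0,\qquad U(x)=\int L(x,y)\,d\mu(y),\qquad I=\int U\,d\mu .$$
One has $\Delta_xL(x,y)=\delta_y-\omega$, where $\omega$ is normalized spherical area or the point mass at $\zeta$. Thus $U$ is the potential of $\mu-\omega$, and $\mu$ *has continuous potentials* exactly when $U$ is finite and continuous (see [BR10, Chapter 5] for the non-archimedean case). The *normalized Arakelov–Green function* of $\mu$ is then
$$g(x,y)=L(x,y)-U(x)-U(y)+I. \tag{1}$$
Indeed, this kernel is symmetric, $\Delta_xg=\delta_y-\mu$, and $\iint g\,d\mu\,d\mu=0$. The Laplacian plays no further role.

**Quasi-adelic measures.** The normalized homogeneous potential is
$$G(\tilde x)=\log\|\tilde x\|-U(x)+I/2,$$
so that $g(x,y)=-\log|\tilde x\wedge\tilde y|+G(\tilde x)+G(\tilde y)$. Let $r_{\rm in}$ be the supremum of the radii $r$ with $\bar D(0,r)^2\subset\{G\le0\}$. Let $r_{\rm out}$ be the infimum of those with $\{G\le0\}\subset\bar D(0,r)^2$. A family $(\mu_v)$ of measures with continuous potentials is *quasi-adelic* if
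$$\prod_v r_{\rm in}(\mu_v)^{N_v}>0\qquad\text{and}\qquad\prod_v r_{\rm out}(\mu_v)^{N_v}<\infty .$$

At a non-archimedean place, $G(\tilde x)\le0$ means $\|\tilde x\|\le e^{U(x)-I/2}$, and $\min U=U(\zeta)=0$. Hence $\log r_{\rm in}=-I/2\le0$ and $\log r_{\rm out}=\max U-I/2\ge0$. So the quasi-adelic condition says exactly that
$$\sum_vN_v\max U_v<\infty. \tag{2}$$

**The height.** For a set $S\subset\mathbb P^1(\mathbb C_v)$ of $s\ge2$ points, let $E(S)$ be the average of $g$ over pairs of distinct points of $S$. By (1),
$$E(S)=\frac1{s(s-1)}\sum_{x\ne y\in S}L(x,y)-2\int U\,d[S]+\int U\,d\mu . \tag{3}$$
As in [MY, §2.2], the *height* of a finite Galois-invariant set $S\subset\mathbb P^1(k^{\rm sep})$ with $|S|\ge 2$ is
$$\hat h_\mu(S)=\tfrac12\sum_vN_vE_v(S). \tag{4}$$
The sum makes sense by (2), since $E_v(S)\ge-2\max U_v$.

## 3. The proof

In the three lemmas we fix a place and a measure $\mu$ with continuous potentials. Put $K(x,y)=1-[x,y]^2\in[0,1]$, so that
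$$L=-\tfrac12\log(1-K)=\sum_{m\ge1}\frac{K^m}{2m}. \tag{5}$$

**Lemma 1.** *For all $x_1,\dots,x_r\in X$ and $c_1,\dots,c_r\in\mathbb R$, we have $\sum_{i,j}c_ic_jK(x_i,x_j)\ge0$. The continuous functions $K(a,\cdot)$, for $a\in X$, separate the points of $X$.*

*Proof.* On the unit sphere, $K(x,y)=\frac12(1+x\cdot y)$, and both claims are clear.

At a non-archimedean place, fix $t\in[0,1]$. The relation $[x_i,x_j]^2\le t$ is symmetric and transitive, so the related pairs $(i,j)$ form a disjoint union of squares $C\times C$. Hence
$$\sum_{i,j}c_ic_j\,\mathbf 1\{[x_i,x_j]^2\le t\}=\sum_C\Big(\sum_{i\in C}c_i\Big)^2\ge0 .$$
Integrating over $t\in[0,1]$ gives the first claim.

The function $[\infty,x]=1/\max(1,|T|_x)$ vanishes only at $x=\infty$. For $x\ne\infty$ and $a\in\mathbb C_v$, we have $[a,x]=|T-a|_x\,[a,\infty]\,[\infty,x]$. The numbers $|T-a|_x$ determine the seminorm $x$, which gives the second claim. ∎

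By Lemma 1, the rule $\langle e_x,e_y\rangle=K(x,y)$ defines a positive semidefinite form on the real vector space with basis $(e_x)_{x\in X}$. Dividing by the null vectors and completing gives a Hilbert space $H$, in which $\|e_x\|\le1$. The moments of a measure will be vectors in the Hilbert tensor powers $H^{\otimes m}$, $m\ge1$.

For $\xi\in H^{\otimes m}$, put $f_\xi(x)=\langle\xi,e_x^{\otimes m}\rangle$. Then
$$f_\xi=K(a_1,\cdot)\cdots K(a_m,\cdot)\qquad\text{if }\ \xi=e_{a_1}\otimes\dots\otimes e_{a_m}. \tag{6}$$
These tensors span a dense subspace, and $\sup|f_\xi|\le\|\xi\|$ for every $\xi$. So every $f_\xi$ is continuous. For a measure $\rho$, the Riesz representation theorem for Hilbert spaces gives a unique vector $\hat\rho(m)\in H^{\otimes m}$ such that
$$\langle\xi,\hat\rho(m)\rangle=\int f_\xi\,d\rho\qquad\text{for all }\xi\in H^{\otimes m}. \tag{7}$$

**Lemma 2.** *Let $\rho,\sigma,\rho_n$ be measures on $X$.*

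*(a) The function $x\mapsto\int K(x,y)^m\,d\rho(y)$ is continuous, and its integral against $\sigma$ is $\langle\hat\rho(m),\hat\sigma(m)\rangle$.*

*(b) (Weyl criterion.) If $\hat\rho_n(m)\to\hat\rho(m)$ for every $m\ge1$, then $\rho_n\to\rho$ weakly.*

*Proof.* (a) By (7) with $\xi=e_x^{\otimes m}$, the function is $f_{\hat\rho(m)}$. Now apply (7) to $\sigma$.

(b) By (7), $\int f\,d\rho_n\to\int f\,d\rho$ for every product $f$ in (6). Together with the constants, these products span an algebra, which separates points by Lemma 1. It is dense in $C(X,\mathbb R)$ by the Stone–Weierstrass theorem. ∎

For $M\ge0$, let $L_M$ be the sum of the first $M$ terms of (5), and put
$$U_M(x)=\int L_M(x,y)\,d\mu(y),\qquad \eta(M)=\max_X\,(U-U_M).$$
The functions $U_M$ are continuous by Lemma 2(a). By monotone convergence they increase pointwise to the continuous function $U$. By Dini's theorem, and because $U_0=0$,
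$$\lim_{M\to\infty}\eta(M)=0,\qquad \eta(0)=\max U. \tag{8}$$

**Lemma 3.** *For every $M\ge0$ and every set $S\subset\mathbb P^1(\mathbb C_v)$ of $s\ge2$ points,*
$$\sum_{m=1}^M\frac1{2m}\big\|\widehat{[S]}(m)-\hat\mu(m)\big\|^2\ \le\ E(S)+\frac Ms+2\eta(M).$$

*Proof.* Expand the squares using Lemma 2(a). The left side becomes
$$\frac1{s^2}\sum_{x,y\in S}L_M(x,y)-2\int U_M\,d[S]+\int U_M\,d\mu .$$
Compare this with (3) term by term. In the first term, the $s$ diagonal pairs contribute at most $M/s$, because $L_M\le M$. For the other pairs use $0\le L_M\le L$. In the second term use $U_M\ge U-\eta(M)$, and in the third use $U_M\le U$. ∎

**Proof of the Theorem.** Fix a place $w$, an integer $m\ge1$ and $\varepsilon>0$. By (2) and (8), we can choose a finite set of places $V\ni w$, and then an integer $M\ge m$, such that
$$\sum_{v\notin V}N_v\,\eta_v(0)<\varepsilon,\qquad \sum_{v\in V}N_v\,\eta_v(M)<\varepsilon .$$
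Apply Lemma 3 to $S_n$, with this $M$ at the places in $V$ and with $M=0$ at all other places. Multiply by $N_v$ and add. All terms on the left are nonnegative, so we may keep just one of them. By (4),
$$\frac{N_w}{2m}\big\|\widehat{[S_n]_w}(m)-\hat\mu_w(m)\big\|^2\ \le\ 2\hat h_\mu(S_n)+\frac M{|S_n|}\sum_{v\in V}N_v+4\varepsilon .$$
Let $n\to\infty$ and then $\varepsilon\to0$. This shows that $\widehat{[S_n]_w}(m)\to\hat\mu_w(m)$ for every $m$. By Lemma 2(b), $[S_n]_w\to\mu_w$ weakly. ∎

## 4. Complements

Nothing in this section is used above. We show that two inputs quoted in [MY] follow from §3.

**The energy minimization principle.** For any measure $\rho$ on $X$, formulas (1) and (5), Lemma 2(a) and monotone convergence give
$$\iint g\,d\rho\,d\rho=\sum_{m\ge1}\frac1{2m}\big\|\hat\rho(m)-\hat\mu(m)\big\|^2 .$$
The energy is therefore nonnegative. By Lemma 2(b), it vanishes only for $\rho=\mu$.

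**Agreement of normalizations.** Mavraki and Ye also describe the normalization of $G$ by the condition that $\{G\le0\}$ have homogeneous capacity $1$. This capacity is the homogeneous transfinite diameter of [BR06, §3.3]. Its logarithm is
$$\lim_{s\to\infty}\ \sup_{G(z_1),\dots,G(z_s)\le0}\ \frac1{s(s-1)}\sum_{i\ne j}\log|z_i\wedge z_j|\ =\ -\lim_{s\to\infty}\ \inf_{|S|=s}E(S),$$
as one sees by scaling each $z_i$ so that $G(z_i)$ is close to $0$. By Lemma 3 and (8), $\lim_s\inf_{|S|=s}E(S)\ge0$.

For the reverse inequality, fix $\varepsilon>0$ and suppose that distinct points $x_1,\dots,x_j\in\mathbb P^1(\mathbb C_v)$ have been chosen. The function $\sum_{i\le j}g(x_i,\cdot):X\to(-\infty,\infty]$ is continuous, and its $\mu$-integral is $0$ by (1). So it is less than $\varepsilon$ at some $x_{j+1}\in\mathbb P^1(\mathbb C_v)$, which is necessarily a new point. Iterating gives $\inf_{|S|=s}E(S)\le0$ for every $s\ge2$. Hence the capacity is $1$, and the two normalizations agree.

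Finally, let $S$ be Galois-invariant and take the lifts $\tilde x=(x,1)$ and $\tilde\infty=(1,0)$. Then $\prod_{x\ne y\in S}\tilde x\wedge\tilde y$ lies in $k^*$. The product formula turns (4) into the other expression for the height given in [MY]:
$$\hat h_\mu(S)=\frac1{|S|}\sum_vN_v\sum_{x\in S}G_v(\tilde x).$$
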